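\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sob}{\mathcal{S}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\dl}{\dim_{\ell^1}}

\title[Equidistribution under average Fourier decay]{A short proof of effective equidistribution under average Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Datta and Jana showed that expanding horocycles in $\SL_2(\Z)\backslash\SL_2(\R)$ equidistribute at a polynomial rate when they are weighted by a probability measure of Fourier $\ell^1$-dimension greater than $39/64$. We give a short proof of this theorem, with the same rate. Instead of expanding the test function into automorphic forms, we move its $m$-th Fourier coefficient to frequency one with a Hecke operator, and bound the result by mixing and Sobolev's inequality.

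As a separate complement, we lower the threshold from $39/64$ to $4/7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equidistribution of expanding horocycles}

Let $m_\X$ be the invariant probability measure on $\X:=\SL_2(\Z)\backslash\SL_2(\R)$. For $x\in\R$ and $y>0$ put
$$n(x):=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad g_y:=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.$$
A Borel probability measure $\mu$ on $\R$ induces a measure on the closed horocycle of height $y$, namely
$$\mu_y(\phi):=\int\phi(n(x)g_y)\d\mu(x).$$

\begin{problem}\label{prob}
For which $\mu$ does $\mu_y(\phi)-m_\X(\phi)$ decay like a power of $y$ as $y\to0$, for all sufficiently smooth $\phi$?
\end{problem}

\subsection{Average Fourier decay}

Write $e(z):=\exp(2\pi iz)$ and $\widehat\mu(\xi):=\int e(\xi x)\d\mu(x)$. The \emph{Fourier $\ell^1$-dimension} of $\mu$ is
$$\dl\mu:=1-\inf\Big\{s\ge0 : \sum_{|m|\le X}|\widehat\mu(m)|=o(X^s)\text{ as }X\to\infty\Big\}.$$
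Our aim is to give a short proof of the main theorem of \cite{DJ}. The space $C_{\mathrm b}^{2\ell}(\X)$ and the norm $S_{\infty,\ell}$ are those of that paper, and are recalled in \S\ref{sec:sobolev}.

\begin{theorem}[Datta--Jana]\label{thm:main}
Suppose that $\dl\mu>\frac{39}{64}$, and let $0<\eta<\dl\mu-\frac{39}{64}$. Then for all $\phi\in C_{\mathrm b}^{6}(\X)$ and $0<y\le1$,
$$\mu_y(\phi)=m_\X(\phi)+O_{\mu,\eta}\big(y^\eta S_{\infty,3}(\phi)\big).$$
\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{DJ}, with the whole range of $\eta$ given in \cite[Remark 1.1]{DJ} and with the explicit value $\ell=3$. The implied constant depends on $\mu$ only through $|\widehat\mu|$. It is therefore uniform over the translates of $\mu$, as in \cite[Corollary 1]{DJ}.
\end{remark}

No threshold below $\frac12$ is possible; see \cite[\S1.3]{DJ}. In \S\ref{sec:lower} we close part of the remaining gap. That section plays no role in the proof of Theorem \ref{thm:main}.

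\begin{theorem}\label{thm:lower}
Suppose that $\dl\mu>\frac47$, and let $0<\eta<\frac78\left(\dl\mu-\frac47\right)$. Then for all $\phi\in C_{\mathrm b}^{8}(\X)$ and $0<y\le1$,
$$\mu_y(\phi)=m_\X(\phi)+O_{\mu,\eta}\big(y^\eta S_{\infty,4}(\phi)\big).$$
\end{theorem}

\subsection{Ideas and comparison with other work}

We begin, as Datta and Jana do, with the Fourier series of the $1$-periodic $C^2$ function $x\mapsto\phi(n(x)g_y)$. It converges absolutely, so
\begin{equation}\label{eq:fourier}
\mu_y(\phi)=\sum_{m\in\Z}\widehat\phi_y(m)\widehat\mu(m),\qquad \widehat\phi_y(m):=\int_0^1\phi(n(x)g_y)e(-mx)\d x.
\end{equation}
All the work lies in bounding $\widehat\phi_y(m)$ uniformly in $m$ and $y$.

In \cite[\S\S4--5]{DJ} this is done by expanding $\phi$ pointwise into cusp forms and Eisenstein series of all weights, and estimating each term. This requires uniform bounds for Whittaker functions and intertwining operators, the Hoffstein--Lockhart theorem, and a lower bound for $\zeta$ on the line $\Re(s)=1$. Weyl's law and a trace estimate are then needed to sum over the spectrum. Kelmer--Kontorovich \cite[\S3]{KK} and Burrin--Shapira--Yu \cite[\S3]{BSY} had obtained such coefficient bounds for $\mathrm{SO}(2)$-invariant test functions in a similar way. The spectral approach is also that of Marklof--Str\"ombergsson \cite{MS}, who met the same threshold for Kronecker sequences.

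We use none of these estimates. The proof has two steps.
\begin{enumerate}
\item \emph{Frequencies $0$ and $\pm1$.} Such a coefficient is the value at the identity of a horocycle average of the test function. By mixing, this average and its derivatives are small in $L^2(\X)$. Sobolev's inequality then bounds its value at the identity, with no loss in the exponent.
\item \emph{All other frequencies.} The Hecke operator $T_m$ carries the $m$-th coefficient at height $y$ to the first coefficient at height $my$. This holds for every function, not only for eigenfunctions. The first step involves only $L^2$-norms, so we need only the operator norm of $T_m$.
\end{enumerate}
Spectral theory enters only through two standard $L^2$ inequalities, \eqref{eq:mixing} and \eqref{eq:hecke-bound}. They express Selberg's bound $\lambda_1\ge\frac14$ for the modular surface and the Kim--Sarnak bound, both of which are also quoted in \cite{DJ}. Neither inequality refers to closed horocycles or to $\mu$.

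Both steps have antecedents. The second is Hecke's classical formula $a_1(T_mf)=a_m(f)$. The first is a variant of Margulis' thickening argument \cite{KM}, and bounds of the same strength are known through representation theory \cite{Bur,Str,Edw}. Sobolev's inequality is also the usual way to pass from $L^2$ bounds to pointwise bounds for Hecke points; cf.\ \cite{CU,GM}. The use of horocycle mixing to bound Fourier coefficients is due to Venkatesh \cite[Theorem 3.2]{Ven}. His method gives a smaller saving, which is not enough for Theorem \ref{thm:main}; see \cite[\S1.4]{DJ}. Our contribution is to combine the two steps so that a soft argument reaches the spectral exponent.

\subsection{Background}

For Lebesgue measure on $[0,1]$, Problem \ref{prob} was settled by Zagier and Sarnak; see \cite{Sar}. Khalil--L\"uthi \cite{KL} treated a class of rational self-similar measures, and B\'enard--He--Zhang \cite{BHZ} later treated all non-atomic self-similar measures on $\R$. Those arguments use the random walk attached to a self-similar measure, so they do not cover Theorem \ref{thm:main}, in which no such structure is assumed.

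\section{Automorphic Preliminaries}

\subsection{Convention}

We fix $0<\eta<\frac12$, and allow implied constants to depend on it. Functions on $\X$ are viewed as left $\SL_2(\Z)$-invariant functions on $\SL_2(\R)$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\X,m_\X)$, and $L^2_0(\X)$ is the subspace of functions of mean zero.

\subsection{Sobolev norms}\label{sec:sobolev}

The Lie algebra acts by $Z\psi(g):=\frac{\mathrm d}{\mathrm dt}\psi(g\exp tZ)|_{t=0}$. We use the basis
$$U:=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad H:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad V:=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
Since $g_yn(t)=n(yt)g_y$, we have
\begin{equation}\label{eq:U}
(U\psi)(gn(x)g_y)=y\,\partial_x\big[\psi(gn(x)g_y)\big].
\end{equation}
Put $\Sob_k(\psi):=\sum_D\|D\psi\|$, where $D$ runs over the monomials in $U,H,V$ of degree at most $k$, and let
$$\W^k:=\{\psi\in C^k(\X) : \Sob_k(\psi)<\infty,\ m_\X(\psi)=0\}.$$
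By the invariance of $m_\X$, each of $U,H,V$ maps $\W^{k+1}$ to $\W^{k}$. As $\X$ has dimension three, Sobolev's inequality in a fixed chart around the identity $I$ gives
\begin{equation}\label{eq:sobolev}
|F(I)|\ll\Sob_2(F),\qquad F\in C^2(\X).
\end{equation}

The norm in \cite{DJ} is $S_{\infty,\ell}(\phi):=\|\D^\ell\phi\|_\infty$, where $\D:=1-Z_1^2-Z_2^2-Z_3^2$ for a fixed basis $Z_1,Z_2,Z_3$ of the Lie algebra. The space $C_{\mathrm b}^{2\ell}(\X)$ consists of the bounded\footnote{Boundedness of $\phi$ itself is left implicit in \cite{DJ}. We use only that $\phi\in L^2(\X)$, which is needed there too.} $C^{2\ell}$ functions for which this norm is finite. For such functions we have the standard comparison
\begin{equation}\label{eq:norms}
\Sob_{2\ell}(\phi)\ll_\ell\|\D^\ell\phi\|+\|\phi\|\le2\|\D^\ell\phi\|\le 2S_{\infty,\ell}(\phi).
\end{equation}
For the first inequality, apply the interior $L^2$ estimate for the left-invariant elliptic operator $\D^\ell$ on the translate $gB$ of a fixed ball $B\subset\SL_2(\R)$, square it, and integrate over $g\in\X$. The second holds because the $Z_i$ are skew-symmetric, so that $\langle\D^\ell\phi,\phi\rangle\ge\|\phi\|^2$.

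\subsection{Mixing}

Our first input is the rate of mixing of the horocycle flow:
\begin{equation}\label{eq:mixing}
|\langle\psi(\cdot\,n(t)),\psi\rangle|\ll|t|^{-2\eta}\,\Sob_1(\psi)^2,\qquad\psi\in\W^1,\ t\ne0.
\end{equation}
We recall its source; see also \cite[\S9.1]{Ven}. The modular surface has $\lambda_1\ge\frac14$ \cite[Chapter 11]{Iwa}, which means that $L_0^2(\X)$ is tempered. By \cite[Theorem 2]{CHH}, the matrix coefficients of unit $\mathrm{SO}(2)$-eigenvectors are then bounded by the Harish-Chandra function, which is $O(|t|^{-2\eta})$ at $n(t)$. Finally, the norms of the $\mathrm{SO}(2)$-components of $\psi$ have sum $O(\Sob_1(\psi))$ by Cauchy--Schwarz.

\subsection{Hecke operators}

For $m\ge1$ the Hecke operator on functions on $\X$ is
$$T_m\psi(g):=\frac1{\sqrt m}\sum_{\substack{ad=m\\a,d\ge1}}\ \sum_{b\bmod d}\psi\big(n(b/d)\,g_{a/d}\,g\big).$$
It preserves $L_0^2(\X)$. Our second input is the bound for its norm on this space: with $\tau$ the divisor function,
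\begin{equation}\label{eq:hecke-bound}
\|T_m\psi\|\le\tau(m)m^{7/64}\|\psi\|,\qquad\psi\in L_0^2(\X).
\end{equation}
This is the usual operator form (cf.\ \cite{COU,GM}) of the known bounds towards the Ramanujan conjecture. Indeed, the Hecke eigenvalues are at most $\tau(m)m^{7/64}$ in absolute value for Maass cusp forms, by Kim--Sarnak \cite[Appendix 2]{Kim}, and at most $\tau(m)$ for holomorphic cusp forms \cite{Del} and unitary Eisenstein series.

Being a sum of left translations, $T_m$ commutes with $U,H,V$. Hence it preserves $\W^k$, and for every $\theta>\frac7{64}$,
\begin{equation}\label{eq:hecke-sobolev}
\Sob_k(T_m\psi)\ll_\theta m^\theta\,\Sob_k(\psi),\qquad\psi\in\W^k.
\end{equation}

\section{Equidistribution with Average Fourier Decay}

\begin{lemma}\label{lem:low}
For $\psi\in\W^3$, $j\in\{0,\pm1\}$ and all $y>0$,
$$|\widehat\psi_y(j)|\ll y^\eta(1+y^2)\,\Sob_3(\psi).$$
\end{lemma}

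\begin{proof}
For $w\in C_c^\infty(\R)$ and $f\in\W^1$, define a function on $\X$ by
$$A_wf(g):=\int_\R w(x)f(gn(x)g_y)\d x.$$
Expand the square and apply \eqref{eq:mixing}. Since $|x-x'|^{-2\eta}$ is locally integrable, we get
\begin{equation}\label{eq:L2}
\|A_wf\|^2=\iint w(x)\overline{w(x')}\,\Big\langle f\Big(\cdot\,n\big(\tfrac{x-x'}y\big)\Big),f\Big\rangle\d x\d x'\ll_w y^{2\eta}\,\Sob_1(f)^2.
\end{equation}

The derivatives of $A_wf$ are averages of the same kind. To see this, put $h:=n(x)g_y$. Applying $Z$ to $A_wf$ amounts to applying $h^{-1}Zh$ to $f$ under the integral, and
$$h^{-1}Uh=y^{-1}U,\qquad h^{-1}Hh=H+2xy^{-1}U,\qquad h^{-1}Vh=yV-xH-x^2y^{-1}U.$$
By \eqref{eq:U}, the operator $y^{-1}U$ acts as $\partial_x$. Integration by parts therefore removes every negative power of $y$:
\begin{align*}
UA_wf&=-A_{w'}f,\\
HA_wf&=A_wHf-2A_{(xw)'}f,\\
VA_wf&=yA_wVf-A_{xw}Hf+A_{(x^2w)'}f.
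\end{align*}
Thus each derivative of $A_w\psi$ of order at most two is a sum of boundedly many terms $y^iA_vD\psi$. Here $0\le i\le2$, the monomial $D$ has degree at most two, and $v\in C_c^\infty(\R)$ does not depend on $y$ or $\psi$. By \eqref{eq:sobolev} and \eqref{eq:L2},
$$|A_w\psi(I)|\ll\Sob_2(A_w\psi)\ll_w y^\eta(1+y^2)\,\Sob_3(\psi).$$
Finally, fix $\chi\in C_c^\infty(\R)$ with $\sum_{k\in\Z}\chi(x+k)=1$ for all $x$. For $w(x):=\chi(x)e(-jx)$ we have $A_w\psi(I)=\widehat\psi_y(j)$.
\end{proof}

\begin{lemma}\label{lem:hecke}
For $\psi\in C(\X)$, $m\ge1$ and $y>0$,
$$\widehat{(T_m\psi)}_{my}(\pm1)=\sqrt m\;\widehat\psi_y(\pm m).$$
\end{lemma}

\begin{proof}
By the definition of $T_m$,
$$T_m\psi(n(x)g_{my})=\frac1{\sqrt m}\sum_{ad=m}\ \sum_{b\bmod d}\psi\Big(n\big(\tfrac{ax+b}d\big)g_{a^2y}\Big).$$
The inner sum has period $1/a$ in $x$, so it contributes to the frequencies $\pm1$ only if $a=1$. After the substitution $u=(x+b)/m$, the contribution of $a=1$ is
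$$\frac1{\sqrt m}\sum_{b=0}^{m-1}\int_0^1\psi\Big(n\big(\tfrac{x+b}m\big)g_y\Big)e(\mp x)\d x=\sqrt m\int_0^1\psi(n(u)g_y)e(\mp mu)\d u,$$
which is the claimed value.
\end{proof}

\begin{prop}\label{prop:coeff}
For $\phi\in\W^5$, $m\ne0$ and $y>0$,
$$|\widehat\phi_y(m)|\ll y^\eta\,|m|^{\eta-\frac12}\,\Sob_5(T_{|m|}\phi).$$
\end{prop}

\begin{proof}
Put $\psi:=(1-U^2)\phi\in\W^3$. Using \eqref{eq:U}, Lemma \ref{lem:hecke} and Lemma \ref{lem:low} in turn, we get
\begin{align*}
(1+4\pi^2m^2y^2)\,|\widehat\phi_y(m)|=|\widehat\psi_y(m)|
&=|m|^{-\frac12}\,\big|\widehat{(T_{|m|}\psi)}_{|m|y}(\sgn m)\big|\\
&\ll|m|^{-\frac12}\,(|m|y)^\eta\,(1+m^2y^2)\,\Sob_3(T_{|m|}\psi).
\end{align*}
Since $T_{|m|}\psi=(1-U^2)T_{|m|}\phi$, the last norm is $O(\Sob_5(T_{|m|}\phi))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Note that $\eta<\frac{25}{64}<\frac12$. Subtracting the mean does not increase $\Sob_5$. So, by \eqref{eq:norms}, it suffices to prove that $|\mu_y(\phi)|\ll_\mu y^\eta\Sob_5(\phi)$ for $\phi\in\W^5$.

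By the definition of $\dl\mu$ and dyadic summation,
\begin{equation}\label{eq:summable}
\sum_{m\ne0}|\widehat\mu(m)|\,|m|^{-s}<\infty\qquad\text{whenever }s>1-\dl\mu.
\end{equation}
As $\eta<\dl\mu-\frac12-\frac7{64}$, we can choose $\theta>\frac7{64}$ such that $s:=\frac12-\theta-\eta$ exceeds $1-\dl\mu$. In \eqref{eq:fourier}, bound the term $m=0$ by Lemma \ref{lem:low}, and the other terms by Proposition \ref{prop:coeff} and \eqref{eq:hecke-sobolev}. For $0<y\le1$ this gives
$$|\mu_y(\phi)|\ll_\theta y^\eta\,\Sob_5(\phi)\Big(1+\sum_{m\ne0}|\widehat\mu(m)|\,|m|^{-s}\Big),$$
and the series converges by \eqref{eq:summable}.
\end{proof}

\section{Equidistribution with Slower Average Decay}\label{sec:lower}

To prove Theorem \ref{thm:lower}, we replace \eqref{eq:hecke-sobolev} by an eighth moment bound. Such moments are a familiar substitute for the Ramanujan conjecture; for similar uniform estimates see Li--Young \cite[\S3]{LY}.

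We need two more published results. Let $\pi$ be generated by a Hecke--Maass cusp form for $\SL_2(\Z)$ with Laplace eigenvalue $\nu_\pi$. First, $\Pi:=\operatorname{Sym}^4\pi$ is a cuspidal automorphic representation of $\mathrm{GL}_5$ \cite{Kim,KSh}. Second, by Li's bound for Rankin--Selberg $L$-functions \cite{Li},
\begin{equation}\label{eq:Li}
L(\sigma,\Pi\times\widetilde\Pi)\ll_{\sigma,\epsilon}\nu_\pi^{\epsilon},\qquad\sigma>1,\ \epsilon>0.
\end{equation}

\begin{lemma}\label{lem:moment}
For $\sigma>1$ and $\phi\in\W^7$,
$$\sum_{m\ge1}\Sob_5(T_m\phi)^8\,m^{-\sigma}\ll_\sigma\Sob_7(\phi)^8.$$
\end{lemma}

\begin{proof}
Let $\pi$ occur in the spectral decomposition of $L^2_0(\X)$, with Hecke eigenvalues $\lambda_\pi(m)$ and Casimir eigenvalue $\nu_\pi$. We first show that
$$M_\pi:=\sum_{m\ge1}|\lambda_\pi(m)|^8m^{-\sigma}\ll_\sigma1+|\nu_\pi|.$$
This follows from $|\lambda_\pi(m)|\le\tau(m)$ unless $\pi$ comes from a Maass cusp form. In that case write $\lambda_\pi(p)=\alpha_p+\alpha_p^{-1}$, where $1\le|\alpha_p|\le p^{7/64}$ by Kim--Sarnak. Then $|\lambda_\pi(p^k)|\le(k+1)|\alpha_p|^k$ and $|\alpha_p|^8p^{-\sigma}\le2^{-1/8}$. So the Euler factor of $M_\pi$ at $p$ is at most $1+C|\alpha_p|^8p^{-\sigma}$, with $C$ an absolute constant.

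Since $\lambda_\pi(p)$ is real, $\alpha_p$ is either real or of modulus one. In both cases $\lambda_\Pi(p)=\sum_{i=-2}^2\alpha_p^{2i}$ satisfies $|\alpha_p|^8\le1+|\lambda_\Pi(p)|^2$. The Dirichlet series of $\log L(\sigma,\Pi\times\widetilde\Pi)$ has non-negative coefficients, and its coefficient at $p$ is $|\lambda_\Pi(p)|^2$. Hence
$$\log M_\pi\le C\sum_p\frac{1+|\lambda_\Pi(p)|^2}{p^\sigma}\le C\log\big(\zeta(\sigma)L(\sigma,\Pi\times\widetilde\Pi)\big),$$
and \eqref{eq:Li} with $\epsilon=1/C$ gives the bound for $M_\pi$.

Now let $\psi\in\W^2$ have spectral measure $\rho$, so that $\|T_m\psi\|^2=\int|\lambda_\pi(m)|^2\d\rho(\pi)$. Minkowski's inequality in $\ell^4$ gives
$$\Big(\sum_{m\ge1}\|T_m\psi\|^8m^{-\sigma}\Big)^{1/4}\le\int M_\pi^{1/4}\d\rho(\pi)\ll_\sigma\int(1+|\nu_\pi|^2)\d\rho(\pi)\ll\Sob_2(\psi)^2,$$
because the Casimir operator has order two. Apply this to each derivative of $\phi$ of order at most five.
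\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Here $\eta<\frac38$. By \eqref{eq:norms}, it suffices to prove that $|\mu_y(\phi)|\ll_\mu y^\eta\Sob_7(\phi)$ for $\phi\in\W^7$. As $8\eta<7\dl\mu-4$, we can choose $\sigma>1$ such that $s:=\frac17(4-8\eta-\sigma)$ exceeds $1-\dl\mu$. Lemma \ref{lem:low} again bounds the term $m=0$ in \eqref{eq:fourier}. By Proposition \ref{prop:coeff}, H\"older's inequality and $|\widehat\mu|^{8/7}\le|\widehat\mu|$, the other terms contribute
$$\ll y^\eta\Big(\sum_{m\ge1}\Sob_5(T_m\phi)^8\,m^{-\sigma}\Big)^{1/8}\Big(\sum_{m\ne0}|\widehat\mu(m)|\,|m|^{-s}\Big)^{7/8}.$$
Lemma \ref{lem:moment} and \eqref{eq:summable} finish the proof.
\end{proof}

\end{document}
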